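\documentclass[12pt, oneside]{article}
\usepackage[left=2.5cm, right=2.5cm, bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\fg{\mathfrak{g}}
\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}

\title{A short proof of accessibility and the K property for time changes of partially hyperbolic homogeneous flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dong's theorem that every smooth time change of an accessible partially hyperbolic homogeneous flow is accessible and K. The proof does not use the Burns--Wilkinson theorem, and it gives the K property for H\"older time changes as well.
\end{abstract}

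\tableofcontents

\section{Introduction and results}

A time change of a flow keeps the orbits and alters the speed along them. It preserves ergodicity, but its effect on finer properties depends on how nearby orbits diverge. Linear flows on tori can become mixing \cite{Fa}, while smooth time changes of horocycle flows remain mixing \cite{Ma}. This note concerns partially hyperbolic homogeneous flows.

For these flows themselves, the K property was studied by Dani \cite{Da} and the Bernoulli property by Kanigowski \cite{Ka}. Dong \cite{Do} showed that, under accessibility, the K property survives every smooth time change. For geodesic flows of closed hyperbolic manifolds, exponential mixing of smooth time changes was obtained recently in \cite{KMNW}.

Let $G$ be a Lie group, $\Gamma<G$ a cocompact lattice, and $m$ the Haar probability measure on $M=G/\Gamma$. For $X\in\mathrm{Lie}(G)$, the elements $g_t=\exp(tX)$ define a flow on $M$ by left translation. Given a positive function $\tau$ on $M$, let $g_t^\tau$ be the time change generated by $\tau^{-1}X$. It preserves the measure $dm^\tau=\tau_0^{-1}\tau\,dm$, where $\tau_0=\int\tau\,dm$. The main theorem of \cite{Do} is the following.

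\begin{theorem}[Dong]\label{main}
Suppose that $G$ is semisimple over $\R$ or $\C$, that $g_t$ is partially hyperbolic and accessible, and that $\tau$ is smooth and positive. Then $g_t^\tau$ is accessible, has the K property, and is mixing of all orders.
\end{theorem}

The proof in \cite{Do} first establishes center bunching. It then lifts the accessibility classes to the universal cover, shows that each is either everything or a topological hypersurface, and excludes the second case by averaging. The K property is finally deduced from the deep theorem of Burns and Wilkinson \cite{BW}.

Our proof needs neither center bunching, nor the topology of accessibility classes, nor \cite{BW}. At no extra cost it gives the following statement, which contains Theorem \ref{main}.

\begin{theorem}\label{general}
Let $G$ be any Lie group, and suppose that $g_t$ is partially hyperbolic and accessible. Let $\tau>0$.
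\begin{itemize}
\item[(a)] If $\tau$ is $C^1$, then $g_t^\tau$ is partially hyperbolic and accessible.
\item[(b)] If $\tau$ is H\"older, then $g_t^\tau$ has the K property and is mixing of all orders with respect to $m^\tau$.
\end{itemize}
\end{theorem}

The idea is to work on $M\times\R$. There, moving along a stable or unstable leaf of $g_t^\tau$ is a globally defined map, and this map \emph{preserves} $m\times\mathrm{Leb}$. Invariance almost everywhere under such maps passes to their compositions, so no absolute continuity or density point argument is needed. Together with a lift of $g_t$, these maps generate a group $\cG$. The intermediate value theorem shows that $\cG$ contains many vertical shears, and therefore acts transitively and ergodically. Transitivity gives accessibility, and ergodicity gives the K property.

Several ingredients come from earlier work. The description of the new stable leaves and bundles as graphs over the old ones is in \cite[\S 3.1]{Do}; for Anosov flows compare \cite{AS}. The averaging over $M$ in Proposition \ref{shear} is Dong's idea \cite[Theorem 5.1]{Do}. The functions $\beta_h$ below are the periodic cycle functionals of Katok and Kononenko \cite{KK}, and lifting leaves to $M\times\R$ is standard for the cohomological equation \cite{W}. The shears play the role of Brin's transitivity group \cite{Br}, and our use of periods is modelled on essential values \cite{Sc}. Lemma \ref{pinsker} is a form of a classical fact about the Pinsker algebra \cite{Si,LY}. What we add is the reduction of both conclusions to the action of $\cG$, and the direct treatment of that action. All of these ingredients are proved below in the form we need. The separate result of \cite{Do} on stable ergodicity is not treated here.

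In \S\ref{S-P} we fix notation and state the textbook facts we use. In \S\ref{S-PH} we check partial hyperbolicity, which is needed only for part (a). The group $\cG$ is studied in \S\ref{S-G}, and Theorem \ref{general} is deduced in \S\ref{S-A}.

\section{Preliminaries}\label{S-P}

\subsection{Partial hyperbolicity}\label{SS-PH}

A $C^1$ flow $\phi_t$ on a compact manifold is \emph{partially hyperbolic} if there are a continuous invariant splitting $E^s\oplus E^c\oplus E^u$, with $E^s,E^u\neq0$, and constants $C>0$ and $0<a<b$ such that for $t\geq0$,
$$\|D\phi_t|_{E^s}\|\le Ce^{-bt},\qquad \|D\phi_{-t}|_{E^u}\|\le Ce^{-bt},\qquad \|D\phi_{\pm t}|_{E^c}\|\le Ce^{at}.$$
It is \emph{accessible} if any two points are joined by an $su$-path, that is, a finite chain of arcs each lying in a stable or an unstable leaf.

Call $x,y$ \emph{forward (backward) asymptotic} if $d(\phi_tx,\phi_ty)\to0$ exponentially fast as $t\to+\infty$ (as $t\to-\infty$). By the stable manifold theorem \cite[\S5]{HPS}, for any $c\in(a,b)$ the stable leaf of $x$ consists of the points $y$ with $d(\phi_tx,\phi_ty)=O(e^{-ct})$ as $t\to+\infty$. If the growth along $E^c$ is polynomial, then $a$ can be taken arbitrarily small. In that case forward asymptotic points lie on the same stable leaf, and likewise backward asymptotic points lie on the same unstable leaf.

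We view $G$ as a real Lie group and identify $Y\in\fg=\mathrm{Lie}(G)$ with the vector field $x\mapsto\frac{d}{d\epsilon}\big|_{\epsilon=0}\exp(\epsilon Y)x$. An inner product on $\fg$ then gives a Riemannian metric on $M$, and $Dg_r$ sends $Y$ to $Y_r:=\mathrm{Ad}(g_r)Y$. Split $\fg=\fg^s\oplus\fg^c\oplus\fg^u$ according to whether the eigenvalues of $\mathrm{ad}\,X$ have negative, zero or positive real part. Then $X\in\fg^c$, and for some $C,\lambda,k>0$,
\begin{equation}\label{rates}
\begin{aligned}
\|Y_r\|&\le Ce^{-\lambda|r|}\|Y\| &&\text{if } Y\in\fg^s,\ r\ge0,\ \text{ or } Y\in\fg^u,\ r\le0;\\
\|Y_r\|&\le C(1+|r|)^k\|Y\| &&\text{if } Y\in\fg^c.
\end{aligned}
\end{equation}
As in \cite{Do}, partial hyperbolicity of $g_t$ refers to this splitting. Its stable and unstable leaves are the orbits of the horospherical groups $G^s=\exp\fg^s$ and $G^u=\exp\fg^u$.

From now on $g_t$ is accessible. Then $M$ is connected, so the identity component of $G$ acts transitively on it. We may therefore assume that $G$ is connected.

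\subsection{Entropy and the K property}\label{SS-K}

An automorphism $T$ of a standard probability space $(M,\mu)$ is \emph{K} if $h(T,\{A,A^c\})=0$ implies $\mu(A)\in\{0,1\}$. A flow is K if its time-$t$ map is K for every $t\ne0$. K automorphisms are mixing of all orders \cite[Chapter 10]{CFS}.

We use the basic properties of entropy \cite{Ro}. For finite partitions $\xi,\eta$ and $n\geq 1$,
$$h(T,\xi)=H\Big(\xi\,\Big|\bigvee_{j\ge1}T^{-j}\xi\Big)=h(T^{-1},\xi),\qquad h(T^n,\xi)\le n\,h(T,\xi),$$
$$h(T,\xi)\le h(T,\eta)+H(\xi|\eta).$$
Also, $H(\xi|\cF_n)\to H(\xi|\bigcap_n\cF_n)$ for any decreasing sequence of $\sigma$-algebras $\cF_n$.

\subsection{Time change of a flow}

Let $\tau>0$ be H\"older, and put $v(x,r)=\int_0^r\tau(g_qx)\,dq$. The time change is defined by
\begin{equation}\label{tc}
g^\tau_{v(x,r)}(x)=g_rx .
\end{equation}
It is a continuous flow of bounded speed, and it preserves $m^\tau$ \cite[Chapter 10]{CFS}. Note that $v(x,r)/r$ lies between $\min\tau$ and $\max\tau$.

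\section{Partial hyperbolicity of the time change}\label{S-PH}

\begin{proposition}\label{ph}
If $\tau$ is $C^1$, then $g_t^\tau$ is partially hyperbolic, with polynomial growth along its center bundle.
\end{proposition}

\begin{proof}
The generator $Z=\tau^{-1}X$ is invariant under $g_t^\tau$. Differentiate \eqref{tc} in $x$ along $Y\in\fg$, with $r$ fixed. For $t=v(x,r)$ this gives
\begin{equation}\label{der}
D_xg_t^\tau\,Y=Y_r-\Big(\int_0^r(Y_q\tau)(g_qx)\,dq\Big)Z(g_rx).
\end{equation}
Since $Z$ takes values in $\fg^c$, the bundle $\fg^c$ is invariant, and by \eqref{rates} the growth along it is $O((1+|r|)^{k+1})$. For $Y\in\fg^s$ (upper sign) or $Y\in\fg^u$ (lower sign), set
$$L_xY=Y+\Big(\int_0^{\pm\infty}(Y_q\tau)(g_qx)\,dq\Big)Z(x).$$
The integral converges uniformly by \eqref{rates}. Hence $L_x\fg^s\oplus\fg^c\oplus L_x\fg^u$ is a continuous splitting of $TM$, and $\|L_xY\|$ is uniformly comparable to $\|Y\|$. By \eqref{der},
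$$D_xg_t^\tau(L_xY)=L_{g_rx}Y_r.$$
So the splitting is invariant. As $t/r$ lies between two positive constants, the required estimates follow from \eqref{rates}.
\end{proof}

\section{Preparatory results on a skew product extension}\label{S-G}

In this section $\tau$ is only assumed to be H\"older.

\subsection{Lifting the horospherical groups}

Let $\hat M=M\times\R$ and $\hat m=m\times\mathrm{Leb}$, and define
$$\pi:\hat M\to M,\qquad \pi(x,\theta)=g^\tau_\theta(x).$$
For $g\in G$ and $b\in C(M)$, consider the homeomorphism of $\hat M$ given by
$$[g,b](x,\theta)=(gx,\ \theta+b(x)).$$
We say that it \emph{covers} $g$ and has \emph{drift} $\int b\,dm$. These maps preserve $\hat m$ and form a group, with $[g',b'][g,b]=[g'g,\ b+b'\circ g]$. Since $m$ is $G$-invariant, drifts add under composition.

We lift the flow by $\hat g_r=[g_r,-v(\cdot,r)]$. This map has drift $-r\tau_0$, and \eqref{tc} gives
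\begin{equation}\label{fibre}
\pi\circ\hat g_r=\pi .
\end{equation}
For $h\in G^s$ (upper sign) or $h\in G^u$ (lower sign), put
$$\hat h=[h,\beta_h],\qquad \beta_h(x)=\lim_{r\to\pm\infty}\big(v(hx,r)-v(x,r)\big).$$
If $h=\exp Y$, then $d(g_rhx,g_rx)\le\|Y_r\|$. By \eqref{rates} and the H\"older property of $\tau$, the limit is therefore attained exponentially fast and uniformly in $x$. Thus $\beta_h$ is continuous. Since $h$ preserves $m$, the map $\hat h$ has drift zero.

\begin{lemma}\label{asym}
For every $z\in\hat M$, the points $\pi(z)$ and $\pi(\hat hz)$ are forward asymptotic under $g_t^\tau$ if $h\in G^s$, and backward asymptotic if $h\in G^u$.
\end{lemma}

\begin{proof}
Let $z=(x,\theta)$. Given $t$, define $r$ by $v(x,r)=t+\theta$. By \eqref{tc},
$$g_t^\tau\pi(z)=g_rx,\qquad g_t^\tau\pi(\hat hz)=g^\tau_{\epsilon}(g_rhx),\quad\text{where }\ \epsilon=\beta_h(x)+v(x,r)-v(hx,r).$$
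As $t\to\pm\infty$, we have $r\to\pm\infty$ at least linearly. So both $\epsilon$ and $d(g_rhx,g_rx)$ tend to zero exponentially in $|t|$.
\end{proof}

\subsection{Transitivity and ergodicity}

Let $\cG$ be the group generated by the maps $\hat g_r$, $r\in\R$, and $\hat h$, $h\in G^s\cup G^u$.

\begin{lemma}\label{gen}
The set $G^s\cup G^u$ generates $G$. Hence every $g\in G$ is covered by an element of $\cG$ with drift zero.
\end{lemma}

\begin{proof}
The subgroup $N$ generated by $G^s\cup G^u$ is $\sigma$-compact, and accessibility says that $N\Gamma=G$. As $\Gamma$ is countable, Baire's theorem shows that $N$ has an interior point. So $N$ is open, and $N=G$ by connectedness. If $g=h_n\cdots h_1$ with $h_i\in G^s\cup G^u$, then $\hat h_n\cdots\hat h_1$ covers $g$ and has drift zero.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{shear}
For any $x\in M$ and $c\in\R$, the group $\cG$ contains a shear $[e,F]$ with $F(x)=c$.
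\end{proposition}

\begin{proof}
Let $r=c/\tau_0$, and let $\gamma\in\cG$ cover $g_r$ with drift zero. Then $\hat g_{-r}\gamma=[e,F_0]$ for some $F_0\in C(M)$ with $\int F_0\,dm=r\tau_0=c$. As $M$ is connected, $F_0$ takes the value $c$ at some point, which we write as $gx$. Choose $[g,b]\in\cG$ covering $g$. Then
$$[g,b]^{-1}[e,F_0][g,b]=[e,F_0\circ g]$$
is the required shear.
\end{proof}

\begin{theorem}\label{group}
The group $\cG$ acts transitively on $\hat M$. It also acts ergodically: if $f\in L^\infty(\hat m)$ satisfies $f\circ\gamma=f$ almost everywhere for each $\gamma\in\cG$, then $f$ is almost everywhere constant.
\end{theorem}

\begin{proof}
By Lemma \ref{gen}, $\cG$ moves any vertical line $\{x\}\times\R$ to any other. By Proposition \ref{shear}, it moves any point of such a line to any other. This proves transitivity.

Let $f$ be invariant, and fix $n\ge1$. By Proposition \ref{shear} and compactness, there are finitely many shears $[e,F_j]\in\cG$ such that the open sets $\{0<F_j<1/n\}$ cover $M$. By Fubini's theorem, for almost every $x$ each number $F_j(x)$ is a period of $f(x,\cdot)\in L^\infty(\R)$. One of these numbers lies in $(0,1/n)$.

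Since $n$ is arbitrary, for almost every $x$ the function $f(x,\cdot)$ has arbitrarily small positive periods. Its periods form a closed subgroup of $\R$, so it is almost everywhere constant. Thus $f(x,\theta)=\varphi(x)$ almost everywhere, for some $\varphi\in L^\infty(m)$. By Lemma \ref{gen}, $\varphi\circ g=\varphi$ almost everywhere for each $g\in G$. As $G$ is transitive on $M$, $\varphi$ is almost everywhere constant.
\end{proof}

\section{Accessibility and the K property of time changes}\label{S-A}

\subsection{Accessibility}

\begin{proof}[Proof of Theorem \ref{general}(a)]
By Proposition \ref{ph} and \S\ref{SS-PH}, the flow $g^\tau_t$ is partially hyperbolic, and asymptotic points lie on a common stable or unstable leaf. By \eqref{fibre} and Lemma \ref{asym}, the points $\pi(z)$ and $\pi(\gamma z)$ are joined by an $su$-path of $g_t^\tau$ whenever $z\in\hat M$ and $\gamma$ is a generator of $\cG$. The same then holds for every $\gamma\in\cG$. Since $\cG$ is transitive and $\pi$ is onto, $g_t^\tau$ is accessible.
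\end{proof}

\subsection{The K property}

Fix $t_0\neq0$, and write $T=g^\tau_{t_0}$ and $\mu=m^\tau$. We first show that sets of zero entropy do not separate asymptotic points.

\begin{lemma}\label{pinsker}
Let $A$ be a Borel set with $h(T,\{A,A^c\})=0$. There is a set $M'$ of full measure such that $1_A(x)=1_A(y)$ whenever $x,y\in M'$ and $d(T^nx,T^ny)\to0$ exponentially as $n\to+\infty$.
\end{lemma}

\begin{proof}
The Borel sets for which the conclusion holds form a $\sigma$-algebra $\cS$ containing the null sets. We must show that $A\in\cS$. Let $B$ be a finite union of small balls, and put
$$\eta=\{A,A^c\},\qquad \xi=\{B,B^c\},\qquad \cF_n=\bigvee_{j\ge n}T^{-j}\xi,\qquad \cF_\infty=\bigcap_n\cF_n .$$

The $\epsilon$-neighborhood of $\partial B$ has measure $O(\epsilon)$. By the Borel--Cantelli lemma, almost every $x$ satisfies $d(T^nx,\partial B)>n^{-2}$ for all large $n$. If $x$ is such a point and $d(T^nx,T^ny)\to0$ exponentially, then $T^nx$ and $T^ny$ lie in the same element of $\xi$ for all large $n$. So no set in $\cF_\infty$ separates $x$ from $y$. Hence $\cF_\infty\subset\cS$.

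Since $h(T^n,\eta)\le n\,h(T,\eta)=0$, we have
$$H(\xi|\cF_n)\le H\Big(\xi\,\Big|\bigvee_{j\ge1}T^{-jn}\xi\Big)=h(T^n,\xi)\le H(\xi|\eta).$$
Letting $n\to\infty$ gives $H(\xi|\cS)\le H(\xi|\cF_\infty)\le H(\xi|\eta)$. Therefore
$$H(\eta|\cS)\le H(\eta|\xi)+H(\xi|\cS)\le H(\eta|\xi)+H(\xi|\eta).$$
We can choose $B$ so that $\mu(A\triangle B)$, and with it the right hand side, is arbitrarily small. So $H(\eta|\cS)=0$, which means that $A\in\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(b)]
Let $A$ be a Borel set with $h(T,\{A,A^c\})=0$, and put $f=1_A\circ\pi$. Lemma \ref{pinsker} applies to both $T$ and $T^{-1}$. Let $M'$ be the intersection of the two resulting sets.

Each $g^\tau_\theta$ preserves $\mu$, which is equivalent to $m$. So $\pi^{-1}M'$ has full $\hat m$-measure, by Fubini's theorem. Let $h\in G^s\cup G^u$. As $\hat h$ preserves $\hat m$, both $\pi(z)$ and $\pi(\hat hz)$ lie in $M'$ for almost every $z$. Lemma \ref{asym} then gives $f\circ\hat h=f$ almost everywhere. Also $f\circ\hat g_r=f$, by \eqref{fibre}. Because the generators preserve $\hat m$, it follows that $f\circ\gamma=f$ almost everywhere for each $\gamma\in\cG$.

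By Theorem \ref{group}, $f$ is almost everywhere constant. Hence $1_A\circ g^\tau_\theta$ is almost everywhere constant for some $\theta$, and $\mu(A)\in\{0,1\}$. This proves the K property.

In particular, $g_1^\tau$ is mixing of all orders. To pass to real times, write each time as an integer plus some $u\in[0,1]$. For bounded $\psi$, the family $\{\psi\circ g^\tau_u:u\in[0,1]\}$ is uniformly bounded and compact in $L^1(\mu)$. So the multiple correlations converge uniformly in the fractional parts, and the flow is mixing of all orders.
\end{proof}

\end{document}
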